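\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Connected components of multigraded Hilbert schemes]{The number of connected components of multigraded Hilbert schemes on products of projective spaces}
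\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a multigraded Hilbert scheme on $\PP^n_\kk\times_\kk\PP^1_\kk$ has at most $2^{n-1}$ connected components, and that this bound is attained for every $n$.
On $\PP^2_\kk\times_\kk\PP^1_\kk$ we determine the number of connected components for every Hilbert polynomial, and we do the same for curves in $\PP^n_\kk\times_\kk\PP^1_\kk$.
On every product of projective spaces of dimension at least four, other than $\PP^n_\kk$ and $\PP^n_\kk\times_\kk\PP^1_\kk$, the number of connected components is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne \cite{Har} proved that the subschemes of $\PP^n_\kk$ with a given Hilbert polynomial form a connected family; other proofs appear in \cite{Par,PS}.
The multigraded Hilbert schemes of Haiman and Sturmfels \cite{HS}, where a Hilbert function is fixed, can be disconnected by work of Santos \cite{San}.
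Between these two settings lie the projective schemes $\Hilb_p(\PP)$, which parametrize the subschemes of a product of projective spaces $\PP$ with multigraded Hilbert polynomial $p$ (see \cite{MS}).
Cid-Ruiz \cite{CR} recently showed that $\Hilb_{p_a}(\PP^2_\kk\times_\kk\PP^1_\kk)$ is disconnected for $p_a=2az_1+az_2+3a-2a^2$ and $a\ge2$.
Disconnected Hilbert schemes of some other homogeneous varieties appear in \cite{Seo,Jeon}, and a disconnected Quot scheme on the plane appears in \cite{Ram}.

The argument of \cite{CR} isolates one connected component for each $p_a$.
It leaves open how many components there are, and what happens for other polynomials.
Our first theorem gives the largest possible number of components.

\begin{headthm}\label{thm:A}
Let $\kk$ be a field, and let $\PP\not\cong(\PP^1_\kk)^3$ be a product of at least two projective spaces of positive dimension.
\begin{enumerate}
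\item[(i)] If $\PP\cong\PP^n_\kk\times_\kk\PP^1_\kk$, then $\Hilb_p(\PP)$ has at most $2^{n-1}$ connected components for every $p$, and exactly $2^{n-1}$ for infinitely many $p$.
\item[(ii)] In all other cases, the number of connected components of $\Hilb_p(\PP)$ is unbounded as $p$ varies.
\end{enumerate}
\end{headthm}

In (ii) we use subschemes of codimension two, and the number of components grows faster than any power of their degree.
Our second theorem counts the components for curves.

\begin{headthm}\label{thm:B}
Let $\kk$ be a field, $n\ge2$, and $p=bz_1+az_2+c$ with $a,b\in\NN$ and $c\in\ZZ$.
Then $\Hilb_p(\PP^n_\kk\times_\kk\PP^1_\kk)$ has at most two connected components.
It has exactly two if and only if
$$
b\ge a+2\qquad\text{and}\qquad
\max\Bigl\{a+b-ab,\ \frac{b(3-b)}2\Bigr\}\;\le\; c\;<\;a+b-ab+\binom a2 .
$$
If $a,b\ge1$, it is nonempty if and only if $c\ge\min\{a+b-ab,\ b(3-b)/2\}$.
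\end{headthm}

For $n=2$, removing the divisorial part reduces any Hilbert polynomial to a linear one (Remark~\ref{rem:divisor}).
Thus Theorem~\ref{thm:B} counts the connected components of \emph{every} multigraded Hilbert scheme on $\PP^2_\kk\times_\kk\PP^1_\kk$.
The main theorem of \cite{CR} is the case $b=2a$ with the least possible $c$.
We find that $\Hilb_{p_a+r}(\PP^2_\kk\times_\kk\PP^1_\kk)$ has exactly two components for $0\le r<\binom a2$, and is connected for $r\ge\binom a2$.
We do not treat $(\PP^1_\kk)^3$, and for $n\ge3$ we do not give the exact count for each individual nonlinear polynomial.

For the upper bound, we reduce to chains of lexicographic ideals by the distraction method of \cite{Har,Par}, and then trade subquotients between members of a chain.
At most two normal forms survive in each of $n-1$ dimensions.
To separate components we adapt the idea, due to \cite{CR}, of opposing two semicontinuous cohomological conditions.
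Part (ii) of Theorem~\ref{thm:A} uses the deformation theory of Hilbert--Burch resolutions, as in \cite{Ell}.

\section{Proofs of the theorems}

From now on, \emph{component} means connected component.
By Borel's fixed point theorem, each component of $\Hilb_p(\PP)\times_\kk\overline\kk$ contains a point given by a monomial ideal.
So each component of $\Hilb_p(\PP)$ has a $\kk$-point and is geometrically connected.
We therefore assume that $\kk$ is algebraically closed.

Until \S\ref{sec:other} we set
$$
R:=\kk[x_0,\dots,x_n],\qquad \PP:=\PP^n\times\PP^1,\qquad \sH:=\Hilb_p(\PP),
$$
and we write $y_0,y_1$ for the coordinates of $\PP^1$ and $t:=y_0/y_1$.

\begin{remark}\label{rem:divisor}
As in \cite{Fog}, the ideal sheaf of $Y\subsetneq\PP$ factors uniquely as $\OO_\PP(-D)\cdot\II_{Y'}$, with $D$ an effective divisor and $Y'$ of codimension at least two.
The part of $p$ of degree $n$ determines the bidegree $(u,v)$ of $D$.
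The Hilbert polynomial $p'$ of $Y'$ is then given by $p'(z_1-u,z_2-v)=p(z_1,z_2)-\chi(\OO_D(z_1,z_2))$.
The resulting morphism $|\OO_\PP(u,v)|\times\Hilb_{p'}(\PP)\to\sH$ is proper and bijective, so $\sH$ and $\Hilb_{p'}(\PP)$ have the same number of components.
\emph{We may and do assume that $\deg p\le n-1$.}
\end{remark}

\subsection{Lexicographic ideals and configurations}

We order exponent vectors lexicographically.
For $\beta=(\beta_0,\dots,\beta_{n-1})\in\NN^n$, put
$$
\beta_{<i}:=(\beta_0,\dots,\beta_{i-1}),\qquad |\beta|_i:=\beta_0+\dots+\beta_i,\qquad |\beta|_{-1}:=0,\qquad|\beta|:=|\beta|_{n-1}.
$$
Let $L_\beta\subset R$ be the span of the monomials $x^\gamma x_n^k$ with $\gamma\in\NN^n$ and $\gamma\ge\beta$.
These are the nonzero saturated lexicographic ideals, including $L_0=R$.
Let $K_i(\beta)\subset L_\beta$ be the ideal spanned by the monomials $x^\gamma x_n^k$ with $\gamma_{<i}>\beta_{<i}$.
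For $0\le i\le n-1$ we have, as vector spaces,
\begin{equation}\label{eq:split}
L_\beta\;=\;K_i(\beta)\;\oplus\;x_0^{\beta_0}\cdots x_i^{\beta_i}\,J_i(\beta),
\end{equation}
where $J_i(\beta)\subset\kk[x_i,\dots,x_n]$ is a monomial ideal containing $x_i$ and a power of $x_{i+1}$.

Raising the coordinates from $0$ to $\beta$, one step at a time and from left to right, filters $R/L_\beta$ with factors
\begin{equation}\label{eq:factors}
\bigl(R/(x_0,\dots,x_i)\bigr)(-k),\qquad 0\le i\le n-1,\quad |\beta|_{i-1}\le k<|\beta|_i .
\end{equation}
So the Hilbert polynomial of $R/L_\beta$ is $q_\beta(z)=\sum_{i,k}\binom{z-k+n-1-i}{n-1-i}$, summed over this range.
In particular,
\begin{equation}\label{eq:lead}
\beta_{<i}=\beta'_{<i}\quad\Longrightarrow\quad q_\beta-q_{\beta'}=(\beta_i-\beta'_i)\frac{z^{n-1-i}}{(n-1-i)!}+\text{lower terms}.
\end{equation}

We use the theorems of Macaulay and Gotzmann in the following form (see \cite[\S\S4.2--4.3]{BH}).
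For each nonzero homogeneous ideal $I\subset R$, there is a unique $\beta$ such that $R/I$ has Hilbert polynomial $q_\beta$. We call $\beta$ the \emph{type} of $I$.
If $I$ is saturated, then $I$ is $|\beta|$-regular and $\dim I_d\le\dim(L_\beta)_d$ for all $d$.
By \eqref{eq:lead}, passing to a smaller ideal cannot decrease the type.

The method of \cite{Har,Par} respects inclusions of ideals, which gives the next lemma. We include a proof valid in every characteristic.

\begin{lemma}\label{lem:nested}
Let $F\subset\prod_{j=1}^r\Hilb_{q_{\beta^j}}(\PP^n)$ be the closed locus of tuples of saturated ideals $(I_1,\dots,I_r)$ that satisfy a prescribed set of inclusions $I_j\subset I_l$.
If $F$ is nonempty, then it is connected.
\end{lemma}

\begin{proof}
We show that each component of $F$ contains $(L_{\beta^1},\dots,L_{\beta^r})$.
Fix $d\ge\max_j|\beta^j|$.
By Gotzmann's theorem, an ideal with the same Hilbert function as some $I_j$ agrees with its saturation in degree $d$.
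Put $\Psi(I):=\sum_V\dim(I_d\cap V)$, where $V$ runs over the subspaces of $R_d$ spanned by all monomials that are lexicographically at most a given one.
Each summand is upper semicontinuous, and is unchanged on passing to the lexicographic initial ideal.

In the given component, choose a tuple minimizing $\sum_j\Psi(I_j)$.
Passing to saturated generic initial ideals, we may assume that every $I_j$ is Borel-fixed, and hence generated by monomials not involving $x_n$ \cite[\S15.9]{Eis}.
Suppose that some $I=I_j$ is not lexicographic.
Let $\gamma\in\NN^n$ be least with $x^\gamma\in I$. Then $I\subsetneq L_\gamma$, and $|\gamma|\le d$ because $x^\gamma$ is a minimal generator.
Let $i$ be least with $K_{i+1}(\gamma)\not\subset I$, and put $w=x_0^{\gamma_0}\cdots x_i^{\gamma_i}$.
Then $I=K_i(\gamma)\oplus wJ$ for a monomial ideal $J\subset\kk[x_i,\dots,x_n]$ with $x_i\notin J$.
Each monomial of $J$ is thus divisible by $x_i^2$ or by some $x_l$ with $i<l<n$.

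For $s\in\kk$, define a linear map $D_s\colon R\to R$ by $D_s(\prod_lx_l^{e_l})=\prod_l\prod_{k=1}^{e_l}\ell_{l,k}$, where
$$
\ell_{i,\gamma_i+2}=x_i-sx_n,\qquad \ell_{l,k}=x_l+sx_i\ \text{ for } i<l<n,\qquad \ell_{l,k}=x_l\ \text{ otherwise}.
$$
Any choice $\ell_{0,k_0},\dots,\ell_{n,k_n}$ is a basis of $R_1$, so $R_1D_s(v)=D_s(R_1v)$ for each monomial $v$.
Hence $D_s$ is bijective and takes monomial ideals to ideals with the same Hilbert function.
As $D_0$ is the identity, the tuples $(D_sI_1,\dots,D_sI_r)$ define points of our component.

We have $D_sI=K_i(\gamma)\oplus wD'J$, where $D'g:=D_s(wg)/w$ is congruent to $g$ modulo $x_i$.
Let $V$ be spanned by the monomials of degree $d$ whose first $i+1$ exponents form a vector at most $(\gamma_0,\dots,\gamma_i)$.
Then $(D_sI)_d\cap V$ consists of the forms $wf$ of degree $d$ with $f\in D'J$ free of $x_i$.
Since $J$ is monomial, the congruence shows that such an $f$ lies in $J$. So $(D_sI)_d\cap V\subset I_d\cap V$.
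For $s\ne0$, all of $D'J$ vanishes at the point $x_i=s$, $x_l=-s^2$ ($i<l<n$), $x_n=1$, where no monomial vanishes.
Thus $x^\gamma x_n^{d-|\gamma|}\notin D_sI$, and the inclusion is strict.
For general $s$ no other summand of $\sum_j\Psi(I_j)$ increases. This contradicts minimality.
\end{proof}

Take nonzero homogeneous ideals $I_0,\dots,I_{r-1}$ of types $\beta^0,\dots,\beta^{r-1}$, all contained in an ideal $I_r$ of type $\alpha$, and take distinct $t_0,\dots,t_{r-1}\in\kk$.
Let $Y\subset\PP$ be defined by $I_j+(t-t_j)I_r$ near the fiber $t=t_j$, and by $I_r$ away from these fibers.
Then $\OO_Y$ is an extension of $\OO_{V(I_r)\times\PP^1}$ by the sheaves of the modules $I_r/I_j$, placed in the fibers $t=t_j$.
These subschemes therefore vary in a flat family, with Hilbert polynomial
\begin{equation}\label{eq:poly}
(z_2+1)\,q_\alpha(z_1)+\sum_j\bigl(q_{\beta^j}-q_\alpha\bigr)(z_1).
\end{equation}
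By Lemma~\ref{lem:nested}, the component containing $Y$ depends only on $\alpha$ and the multiset of the $\beta^j$.
An ideal $I_j$ of type $\alpha$ has no effect on $Y$.

Suppose moreover that $I_0\subset\dots\subset I_r$. For arbitrary $t_l\in\kk$, consider the ideal
\begin{equation}\label{eq:collide}
\sum_{j=0}^r I_j\cdot\prod_{l<j}(y_0-t_ly_1)\;\subset\;R[y_0,y_1].
\end{equation}
Its Hilbert function does not depend on the $t_l$, because $\prod_{l<j}(t-t_l)$ is monic of degree $j$.
For distinct $t_l$ it defines the subscheme $Y$ above.
When all $t_l=0$, we say that it defines a \emph{chain subscheme}.

Every point of $\sH$ fixed by the Borel subgroup of $\GL_{n+1}\times\GL_2$ is a chain subscheme.
Indeed, its saturated ideal is monomial. The generators do not involve $y_1$, since an associated prime containing $y_1$ would also contain $y_0$. Finally, $I_0\neq0$ because $\deg p\le n-1$.
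So if $\sH$ is nonempty, then $p$ has the form \eqref{eq:poly}, and it determines $\alpha$.
We fix this $\alpha$ and put $A_i:=|\alpha|_i$.

\begin{definition}
A \emph{configuration} is a finite multiset $\Gamma$ of vectors $\beta^j\ge\alpha$, called \emph{layers}, for which \eqref{eq:poly} equals $p$.
Copies of $\alpha$ may be added or deleted freely.
We write $\Gamma\sim\Gamma'$, and call $\Gamma$ and $\Gamma'$ \emph{equivalent}, if they give the same component of $\sH$.
\end{definition}

Each component contains a Borel-fixed point, so the components of $\sH$ correspond bijectively to the equivalence classes of configurations.
The component of $\Gamma$ contains the chain subscheme $Y_\Gamma$ formed by the ideals $L_\beta$, $\beta\in\Gamma$, and $L_\alpha$.

For $0\le i\le n$, let $\tau_i(\Gamma)$ be the multiset of those $\beta_{<i}$, $\beta\in\Gamma$, that differ from $\alpha_{<i}$.
Thus $\tau_0(\Gamma)$ is empty and $\tau_n(\Gamma)$ determines $\Gamma$.
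For $i\le n-1$, we count the \emph{units of level $i$} by
$$
u_i(\beta):=\begin{cases}\beta_i-\alpha_i&\text{if }\beta_{<i}=\alpha_{<i},\\ \beta_i&\text{otherwise,}\end{cases}
\qquad\qquad b_i(\Gamma):=\sum_{\beta\in\Gamma}u_i(\beta).
$$
These numbers are nonnegative.
By \eqref{eq:lead}, the number $b_i(\Gamma)$ is determined by $p$ and $\tau_i(\Gamma)$.
Given $\tau_i(\Gamma)$, there are thus finitely many possibilities for $\tau_{i+1}(\Gamma)$, and so there are finitely many configurations.

\subsection{The upper bound}

All of our further deformations come from one pencil.

\begin{lemma}\label{lem:exchange}
Let $0\ne N\subset M\subset N'\subset M'\subset L_\alpha$ be homogeneous ideals with $M/N\cong M'/N'$ as graded modules.
If two layers of a configuration are the types of $N$ and $M'$, then replacing them by the types of $M$ and $N'$ gives an equivalent configuration.
\end{lemma}

\begin{proof}
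Realize the other layers by subideals of $L_\alpha$ in fixed fibers away from $t=0$.
By \eqref{eq:collide}, we can bring the two layers together at $t=0$.
The two configurations are then represented near $t=0$ by the ideals $N+tM'+t^2L_\alpha$ and $M+tN'+t^2L_\alpha$ of $R[t]$.
Both lie between
$$
\mathfrak a=N+tN'+t^2L_\alpha\qquad\text{and}\qquad\mathfrak b=M+tM'+t^2L_\alpha .
$$
We have $t\mathfrak b\subset\mathfrak a$, and $\mathfrak b/\mathfrak a\cong (M/N)\otimes_\kk\kk^2$.
The submodules $(M/N)\otimes\ell$, for lines $\ell\subset\kk^2$, give a flat family over $\PP^1$ that joins the two ideals.
\end{proof}

We say that $m$ units of level $i$ can be \emph{transferred} from a layer $\beta$ to a layer $\beta'$ if an equivalent configuration is obtained by lowering $\beta_i$ by $m$, raising $\beta'_i$ by $m$, and suitably changing the coordinates of index greater than $i$ in these two layers.
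A transfer preserves $\tau_i$.
By \eqref{eq:lead}, Lemma~\ref{lem:exchange} yields a transfer when $M/N$ has support $V(x_0,\dots,x_i)$ and multiplicity $m$.

\begin{lemma}\label{lem:transfer}
Let $\beta$ be a layer of a configuration, and let $0\le i\le n-1$.
\begin{enumerate}
\item[(a)] Let $1\le m\le\beta_i$, and let $\beta'$ be another layer with $\beta'\ge\beta$ or $\beta'_{<i}\ne\beta_{<i}$.
Suppose that $L_\alpha$ contains a monomial $f=x_0^{\beta_0}\cdots x_{i-1}^{\beta_{i-1}}x_i^{\beta_i-m}x_{i+1}^k$ of degree $|\beta'|_i$, with $k\geq 0$.
Then $m$ units of level $i$ can be transferred from $\beta$ to $\beta'$.
\item[(b)] Suppose that $i\le n-2$, $\beta_i\ge1$, $(\beta_{<i},\beta_i-1)>(\alpha_{<i},\alpha_i)$ and $|\beta|_i\le A_{i+1}$.
Then one unit of level $i$ can be transferred from $\beta$ to a new copy of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathfrak p=(x_0,\dots,x_i)$.

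(a) We have $x_lf\in L_\beta$ for $l<i$.
By \eqref{eq:split}, there is thus a graded $R$-linear map $L_{\beta'}\to L_\alpha/L_\beta$ that kills $K_i(\beta')$ and sends $x_0^{\beta'_0}\cdots x_i^{\beta'_i}g$ to $fg$ for $g\in J_i(\beta')$.
Let $N'$ be its kernel and $M/L_\beta$ its image.
The ideal $(L_\beta:f)$ contains $(x_0,\dots,x_{i-1},x_i^{m+1})$, and its localization at $\mathfrak p$ is $(x_0,\dots,x_{i-1},x_i^m)R_\mathfrak p$.
Since $J_i(\beta')\not\subset\mathfrak p$, the module $L_{\beta'}/N'\cong M/L_\beta$ has support $V(\mathfrak p)$ and multiplicity $m$.

If $\beta'\ge\beta$, then $N'\subset L_{\beta'}\subset L_\beta\subset M$.
Otherwise $\beta_{<i}>\beta'_{<i}$, and then $L_\beta\subset M\subset K_i(\beta')\subset N'\subset L_{\beta'}$.
In both cases, Lemma~\ref{lem:exchange} lets us replace $\beta,\beta'$ by the types of $M,N'$.

(b) Let $w=x_0^{\beta_0}\cdots x_i^{\beta_i}$, and let $J$ be obtained from $J_i(\beta)$ by interchanging $x_i$ and $x_n$.
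Then $x_n\in J$, and $N:=K_i(\beta)\oplus wJ$ is an ideal of type $\beta$.
Let $f=(w/x_i)x_n^k$ with $k=A_{i+1}-|\beta|_i+1\ge1$.
Then $(N:f)=\mathfrak p$, so
$$
(N+(f))/N\;\cong\;(R/\mathfrak p)(-A_{i+1}).
$$
By hypothesis, $N+(f)\subset K_{i+1}(\alpha)$.
On the other hand, $L_\alpha/K_{i+1}(\alpha)$ lies in the submodule of $R/K_{i+1}(\alpha)$ generated by $x_0^{\alpha_0}\cdots x_{i+1}^{\alpha_{i+1}}$. This submodule is also isomorphic to $(R/\mathfrak p)(-A_{i+1})$.
Hence there is an ideal $M$ with $N\subset M\subset N+(f)$ and $M/N\cong L_\alpha/K_{i+1}(\alpha)$.
This module has support $V(\mathfrak p)$ and multiplicity one.
Now apply Lemma~\ref{lem:exchange} to $N\subset M\subset K_{i+1}(\alpha)\subset L_\alpha$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\Gamma$ be a configuration and $0\le i\le n-1$.
If some vector of $\tau_i(\Gamma)$ has coordinate sum greater than $A_i$, let $\pi$ be the largest among the vectors of $\tau_i(\Gamma)$ with maximal sum. Otherwise let $\pi=\alpha_{<i}$.
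Then $\Gamma$ is equivalent to a configuration $\Gamma'$ with $\tau_i(\Gamma')=\tau_i(\Gamma)$ that has one of the following forms.
\begin{itemize}
\item \emph{Stacked}: all units of level $i$ lie in one layer $\beta$, and $\beta_{<i}=\pi$.
\item \emph{Spread}: every layer with $u_i(\beta)>0$ has $u_i(\beta)=1$ and $\beta_{<i}=\alpha_{<i}$.
\end{itemize}
If $i=n-1$ or $\alpha=0$, then $\Gamma'$ can be taken stacked.
\end{proposition}

\begin{proof}
We may assume $b_i(\Gamma)>0$.
Call a layer \emph{old} if $\beta_{<i}\ne\alpha_{<i}$, and \emph{new} otherwise.
Let $\beta^*$ be a largest layer with $\beta^*_{<i}=\pi$, possibly a copy of $\alpha$, and let $h=|\beta^*|_i$.
By the choice of $\pi$, we have $h\ge A_i$, and $h\ge|\beta|_{i-1}$ for each old layer $\beta$. Moreover, $h>A_i$ if some new layer has a unit of level $i$.
When units are transferred to $\beta^*$, the number $h$ increases and $\beta^*$ remains the largest layer beginning with $\pi$.

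So Lemma~\ref{lem:transfer}(a) lets us transfer to $\beta^*$ all units of each other old layer, and all but one unit of each other new layer that has any.
Here the inequalities for $h$ give $k\ge0$, and $f$ lies in $K_{i+1}(\alpha)\subset L_\alpha$.
After these transfers $h\ge1$.

Suppose now that $i=n-1$ or $h>A_{i+1}$. This holds in particular if $\alpha=0$.
Then $x_0^{\alpha_0}\cdots x_i^{\alpha_i}x_{i+1}^{h-A_i}\in L_\alpha$.
By Lemma~\ref{lem:transfer}(a), the remaining units can also be transferred to $\beta^*$, and we reach a stacked configuration.

Otherwise $i\le n-2$ and $h\le A_{i+1}$.
We apply Lemma~\ref{lem:transfer}(b) to $\beta^*$ repeatedly, which only lowers $h$.
We stop when $u_i(\beta^*)=0$ if $\beta^*$ is old, and when $u_i(\beta^*)\le1$ if it is new.
The result is spread.
\end{proof}

\begin{corollary}\label{cor:upper}
The scheme $\sH$ has at most $2^{n-1}$ components. Configurations with the same $\tau_{n-1}$ are equivalent.
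\end{corollary}

\begin{proof}
For each of the two forms, $\tau_{i+1}$ is determined by $\tau_i$ and $b_i$, and hence by $\tau_i$ and $p$.
Apply Proposition~\ref{prop:normal} for $i=0,\dots,n-1$ in turn.
There are at most two outcomes at each step, and only one at the last step.
\end{proof}

\subsection{Separating components}

Assume that $n\ge2$ and $A:=|\alpha|\ge1$. For a configuration $\Gamma$, put
$$
\eta(\Gamma):=\sum_{\beta\in\Gamma,\ |\beta|_{n-2}\ge A+2}\binom{|\beta|_{n-2}-A}{2}.
$$

\begin{proposition}\label{prop:separate}
Suppose that every configuration $\Gamma$ satisfies the following two conditions.
\begin{enumerate}
\item[(i)] $|\beta|_{n-3}\le A$ for all $\beta\in\Gamma$.
\item[(ii)] If $\eta(\Gamma)>0$, then $b_{n-1}(\Gamma)<\eta(\Gamma)$.
\end{enumerate}
Then no configuration with $\eta=0$ is equivalent to one with $\eta>0$.
\end{proposition}

\begin{proof}
Let $d=A-1$, and choose $e$ so that no configuration has more than $e$ layers different from $\alpha$.
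By semicontinuity, the sets
\begin{align*}
C_+&:=\bigl\{Y\in\sH \mid \HH^k(\PP,\II_Y(d,e))\ne0\text{ for some }k\ge2\bigr\},\\
C_-&:=\bigl\{Y\in\sH \mid h^0(\PP,\II_Y(d,e))\ge\chi(\PP,\II_Y(d,e))\bigr\}
\end{align*}
are closed. They are stable under $\GL_{n+1}\times\GL_2$, and they cover $\sH$ because $\chi=h^0-h^1$ outside $C_+$.
We claim that a chain subscheme $Y\in\sH$ with configuration $\Gamma$ satisfies
\begin{equation}\label{eq:claim}
\eta(\Gamma)=0\ \Longrightarrow\ Y\notin C_+,\qquad\qquad \eta(\Gamma)>0\ \Longrightarrow\ Y\notin C_-.
\end{equation}
Granting this, $C_+\cap C_-$ has no Borel-fixed point, so it is empty.
Then $C_+$ and $C_-$ are open and closed, and the proposition follows by applying \eqref{eq:claim} to the subschemes $Y_\Gamma$.

Let $Y$ be given by saturated ideals $I_0\subset\dots\subset I_e$ with sheaves $\II_j$, and put $\II_{-1}=0$.
The sheaf $\II_Y$ has a filtration with factors $(\II_j/\II_{j-1})\boxtimes\OO_{\PP^1}(-j)$ for $0\le j\le e$.
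So $\II_Y(0,e)$ has no higher direct images on $\PP^n$, and its direct image is $\bigoplus_{j}\II_j\,y_0^jy_1^{e-j}$. Therefore
$$
\HH^k\bigl(\PP,\II_Y(d,e)\bigr)=\bigoplus_{j=0}^e\HH^k\bigl(\PP^n,\II_j(d)\bigr).
$$

Suppose that $\eta(\Gamma)=0$. Then the type $\beta$ of each $I_j$ satisfies $|\beta|_{n-2}\le d+2$.
The restriction of $\II_j$ to a general hyperplane has type $\beta_{<n-1}$, so it is $(d+2)$-regular.
Hence $\HH^k(\II_j(s))\to\HH^k(\II_j(s+1))$ is injective for $k\ge2$ and $s\ge d$.
Serre vanishing gives $Y\notin C_+$.

For the second implication, Macaulay's theorem gives
$$
h^0(\II_Y(d,e))-\chi(\II_Y(d,e))\;\le\;\sum_{\beta}\bigl(q_\beta(d)-\dim(R/L_\beta)_d\bigr),
$$
where $\beta$ runs over the types of $I_0,\dots,I_e$.
We evaluate the right side on the factors \eqref{eq:factors}.
A factor with $k<A$ contributes zero, and by (i) this covers all factors with $i\le n-3$.
A factor with $i=n-2$ and $k\ge A$ contributes $A-k$, and by (i) these contributions add up to $-\eta(\Gamma)$.
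A factor with $i=n-1$ and $k\ge A$ contributes $1$, and a layer $\beta$ has at most $u_{n-1}(\beta)$ such factors.
So the right side is at most $b_{n-1}(\Gamma)-\eta(\Gamma)$. By (ii), this is negative when $\eta(\Gamma)>0$.
\end{proof}

Both applications of this proposition involve the function
$$
\omega_a(m):=(m-1)\Bigl(a-\frac m2\Bigr)=\binom a2-\frac{(m-a)(m-a-1)}2 .
$$

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\alpha=(0,\dots,0,a)$.
By \eqref{eq:lead} and \eqref{eq:poly}, each layer has the form $\beta=(0,\dots,0,m,s)$, and then $q_\beta=mz+m(3-m)/2+s$.
The nonzero values of $m$ form a partition $(m_l)$ of $b$.
Since $m(3-m)/2-a=m-ma+\omega_a(m)$, the constant term of \eqref{eq:poly} gives
\begin{equation}\label{eq:delta}
\delta:=c-(a+b-ab)=\sum_l\omega_a(m_l)+b_{n-1}(\Gamma).
\end{equation}
A layer $(0,\dots,0,a+s)$ adds $s$ to $b_{n-1}$. So a partition $(m_l)$ of $b$ comes from a configuration if and only if $\sum_l\omega_a(m_l)\le\delta$.

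By Corollary~\ref{cor:upper}, the partition determines the component.
By Proposition~\ref{prop:normal} with $i=n-2$, each component is represented by $(b)$ or by $(1^b)$.
So there are at most two components, and at most one if $a=0$ or $b=0$. In these two cases the inequalities of the theorem fail.

Let $a,b\ge1$.
The partition $(1^b)$ occurs exactly when $\delta\ge0$.
The partition $(b)$ occurs exactly when $\delta\ge\omega_a(b)$, that is, when $c\ge b(3-b)/2$.
This proves the criterion for nonemptiness.
It remains to assume that both partitions occur, and to show that they give different components exactly when $b\ge a+2$ and $\delta<\binom a2$.

If $b\le a$, then Lemma~\ref{lem:transfer}(b) connects $(b)$ to $(1^b)$.
If $b>a$ and $\delta\ge\binom a2=\omega_a(a)$, then the partition $(a,1^{b-a})$ occurs.
It is connected to $(1^b)$ by Lemma~\ref{lem:transfer}(b).
It is connected to $(b)$ by Lemma~\ref{lem:transfer}(a), applied with $\beta'$ the largest layer, because $x_{n-1}^k\in L_\alpha$ for $k\ge a$.
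This covers $b=a+1$, where $\delta\ge\omega_a(a+1)=\binom a2$.

Finally, let $b\ge a+2$ and $\delta<\binom a2$. We apply Proposition~\ref{prop:separate} with $A=a$, where condition (i) is trivial.
We have $\omega_a(m)\ge0$ for $1\le m\le a+1$, and $\omega_a(m)=\binom a2-\binom{m-a}2$ for $m\ge a+2$.
If $\eta(\Gamma)>0$, then \eqref{eq:delta} gives
$$
\binom a2\;>\;\delta\;\ge\;\binom a2-\eta(\Gamma)+b_{n-1}(\Gamma),
$$
which is condition (ii).
Since $\eta=0$ for $(1^b)$ and $\eta>0$ for $(b)$, the two components are different.
\end{proof}

\subsection{Sharpness of the bound}

We now choose $p$ so that the $n-1$ choices between stacked and spread can be made independently.
Proposition~\ref{prop:separate} detects the last choice, and hyperplane sections detect the earlier ones.

\begin{lemma}\label{lem:slice}
Let $n\ge2$. If $\Gamma\sim\Gamma'$, then deleting the last coordinate of $\alpha$ and of all layers gives equivalent configurations for $\PP^{n-1}\times\PP^1$.
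\end{lemma}

\begin{proof}
Let $C$ be the component of $\Gamma$ and $\Gamma'$.
Let $U\subset C\times\GL_{n+1}$ be the open set of pairs $(Y,g)$ such that $x_n$ is a nonzerodivisor on $\OO_{gY}$.
The projection $U\to C$ is open and surjective with irreducible fibers, so $U$ is connected.
The sections $gY\cap V(x_n)$ form a flat family over $U$.
The pairs $(Y_\Gamma,1)$ and $(Y_{\Gamma'},1)$ lie in $U$, and their sections are the chain subschemes of the two shortened configurations.
\end{proof}

Let $\lambda$ be a large integer. Define $\alpha$, together with one extra number $A_n$, by
$$
A_0=0,\qquad A_j=20\,\lambda^{2^{j-1}}\quad(1\le j\le n).
$$
Thus $A_{j+1}=A_j^2/20$ for $j\ge1$.
Let $\Gamma_\emptyset$ consist of $2A_{i+1}$ copies of $(\alpha_{<i},\alpha_i+1,0,\dots,0)$ for each $0\le i\le n-1$, and let $p$ be the corresponding polynomial \eqref{eq:poly}.
It has degree at most $n-1$, since $\alpha_0=0$.
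Below, $O$ and $o$ refer to $\lambda\to\infty$ with $n$ fixed, and all estimates are uniform in $\Gamma$.

For any finite multiset $\Gamma$ of vectors $\beta\ge\alpha$, define $b_j=b_j(\Gamma)$ as before, and define integers $\kappa_j(\Gamma)$ by
$$
\sum_{\beta\in\Gamma}(q_\beta-q_\alpha)=\sum_{j=0}^{n-1}\kappa_j(\Gamma)\binom{z+n-1-j}{n-1-j}.
$$
Then $\kappa_0(\Gamma)=b_0$, and $\Gamma$ is a configuration if and only if $\kappa_j(\Gamma)=\kappa_j(\Gamma_\emptyset)$ for all $j$.

\begin{lemma}\label{lem:estimate}
Let $0\le j\le n-2$ and $a=A_{j+1}$. If $b_i=O(A_{i+1})$ for all $i\le j$, then
$$
\kappa_{j+1}(\Gamma)=b_{j+1}-a\,b_j+\sum_{\beta\in\Gamma,\ u_j(\beta)>0}\omega_a\bigl(u_j(\beta)\bigr)+o(a^2).
$$
In particular, $\kappa_{j+1}(\Gamma_\emptyset)=a^2/10-2a^2+o(a^2)$.
\end{lemma}

\begin{proof}
We have $\binom{z-k+r}{r}=\sum_{l=0}^r(-1)^l\binom kl\binom{z+r-l}{r-l}$.
So the coefficient of $\binom{z+n-2-j}{n-2-j}$ in $q_\beta$ is
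$$
\sum_{i=0}^{j+1}(-1)^{j+1-i}\left[\binom{|\beta|_i}{j+2-i}-\binom{|\beta|_{i-1}}{j+2-i}\right]
=\beta_{j+1}-\binom{|\beta|_j}2+\sum_{i<j}\varphi_i(|\beta|_i),
$$
where $\varphi_i$ is a fixed polynomial of degree at most $j-i+2$.
We subtract the value at $\alpha$, sum over $\Gamma$, and treat the three terms separately.

Let $\nu_l$ be the number of layers with $\beta_{<l}\neq\alpha_{<l}$. For $l\le j+1$ we have $\nu_l\le b_0+\dots+b_{l-1}=O(A_l)$.
For $i\le j$, it follows that $|\beta|_i=O(A_{i+1})$ for each layer, and that
$$
\sum_{\beta\in\Gamma}\bigl|\,|\beta|_i-A_i\bigr|\;\le\;\sum_{l\le i}(b_l+\alpha_l\nu_l)\;=\;O(A_{i+1}+A_i^2)\;=\;O(A_{i+1}).
$$
By the mean value theorem, $\varphi_i$ contributes $O(A_{i+1}^{\,j-i+2})$.
This is $o(a^2)$, because $a^2$ has the order of $A_{i+1}^{\,2^{j-i+1}}$, and $j-i+2<2^{j-i+1}$ for $i<j$.

Next, let $\nu$ be the number of layers with $u_j(\beta)>0$. Then $\nu_{j+1}=\nu+O(A_j)$ and $\alpha_{j+1}=a-A_j$, with $A_j=O(a^{1/2})$. Hence
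$$
\sum_{\beta\in\Gamma}(\beta_{j+1}-\alpha_{j+1})=b_{j+1}-\nu_{j+1}\alpha_{j+1}=b_{j+1}-a\nu+o(a^2).
$$

Finally, write $u=u_j(\beta)$.
The difference $\binom{|\beta|_j}2-\binom{A_j}2$ equals $\binom u2+uA_j$ if $\beta_{<j}=\alpha_{<j}$.
For each of the other $\nu_j=O(A_j)$ layers, it equals $\binom u2+O(uA_j+A_j^2)$.
These differences therefore add up to $\sum_\beta\binom u2+o(a^2)$.
The formula now follows from the identity $a+\binom u2=ua-\omega_a(u)$.
For the last assertion, note that $\omega_a(1)=0$ and $2A_{j+2}=a^2/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
The upper bound follows from Remark~\ref{rem:divisor} and Corollary~\ref{cor:upper}.
We show that it is attained by the polynomial $p$ above for all large $\lambda$. This is clear for $n=1$, so let $n\ge2$.

\smallskip\noindent\emph{Step 1: Proposition~\ref{prop:separate} applies.}
Let $\Gamma$ be any configuration. We prove by induction that $b_j\le(2+o(1))A_{j+1}$, starting from $b_0=2A_1$.
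Assume this up to an index $j\le n-2$, and put $a=A_{j+1}$.
Lemma~\ref{lem:estimate} gives
$$
b_{j+1}+a(2a-b_j)+\sum_{u_j(\beta)>0}\omega_a\bigl(u_j(\beta)\bigr)=\frac{a^2}{10}+o(a^2).
$$
Here $a(2a-b_j)\ge-o(a^2)$.
Also $\omega_a(u)\ge-u\cdot o(a)$ for $1\le u\le b_j$, so the sum over any set of layers is at least $-o(a^2)$.
It follows that
\begin{equation}\label{eq:bounds}
b_{j+1}\le\frac{a^2}{10}+o(a^2)=(2+o(1))A_{j+2}
\qquad\text{and}\qquad
\omega_a\bigl(u_j(\beta)\bigr)\le\frac{a^2}{10}+o(a^2)\ \text{ for all }\beta\in\Gamma.
\end{equation}
This completes the induction.

Now take $j=n-2$, so that $a=|\alpha|=A$.
Each layer has $|\beta|_{n-3}=O(A_{n-2})=o(A)$, which gives condition (i).
On the interval $[A/2,3A/2]$ we have $\omega_A\ge(3/8-o(1))A^2$. By \eqref{eq:bounds}, no $u_{n-2}(\beta)$ lies in this interval.
If $\eta(\Gamma)>0$, then some layer has $u_{n-2}(\beta)\ge A-o(A)$, and hence $|\beta|_{n-2}\ge u_{n-2}(\beta)>3A/2$.
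Thus $\eta(\Gamma)\ge(1/8-o(1))A^2$, whereas $b_{n-1}\le(1/10+o(1))A^2$. This gives condition (ii).

\smallskip\noindent\emph{Step 2: construction of $2^{n-1}$ configurations.}
Let $S\subset\{0,\dots,n-2\}$. We build $\Gamma_S$ in stages $i=0,\dots,n-1$.
At stage $i$, let $b_i$ be $\kappa_i(\Gamma_\emptyset)$ minus the value of $\kappa_i$ on the layers chosen so far. We then add
\begin{itemize}
\item one layer $(\alpha_{<i},\alpha_i+b_i,0,\dots,0)$ if $i\in S$;
\item $b_i$ copies of $(\alpha_{<i},\alpha_i+1,0,\dots,0)$ if $i\notin S$.
\end{itemize}
This raises $\kappa_i$ by $b_i$ and does not change $\kappa_0,\dots,\kappa_{i-1}$.
So we obtain a configuration, provided that each $b_i$ is positive.

We claim that $b_i=(2+o(1))A_{i+1}$. This holds for $i=0$.
Assume it up to $j$, and put $a=A_{j+1}$.
We have $\omega_a(1)=0$ and $\omega_a(b_j)=o(a^2)$.
Whether or not $j\in S$, Lemma~\ref{lem:estimate} shows that the layers of stages $0,\dots,j$ have $\kappa_{j+1}=-2a^2+o(a^2)$.
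Thus $b_{j+1}=a^2/10+o(a^2)=(2+o(1))A_{j+2}$, as claimed.

\smallskip\noindent\emph{Step 3: the $\Gamma_S$ are pairwise inequivalent.}
Suppose that $\Gamma_S\sim\Gamma_{S'}$.
If $n-2\in S$, then $\Gamma_S$ has a layer with $|\beta|_{n-2}=(2+o(1))A$. Otherwise all its layers have $|\beta|_{n-2}=o(A)$.
So $\eta(\Gamma_S)>0$ if and only if $n-2\in S$.
By Step~1, the sets $S$ and $S'$ agree at $n-2$.

Deleting the last coordinate does not change $\kappa_0,\dots,\kappa_{n-2}$.
It therefore turns $\Gamma_S$ into a configuration for the same construction on $\PP^{n-1}\times\PP^1$.
This configuration has the same $\tau_{n-2}$ as the configuration $\Gamma_{S\setminus\{n-2\}}$ built there, so the two are equivalent by Corollary~\ref{cor:upper}.
By Lemma~\ref{lem:slice} and induction on $n$, we get $S\setminus\{n-2\}=S'\setminus\{n-2\}$. Hence $S=S'$.
\end{proof}

\subsection{The other products}\label{sec:other}

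Let $\PP$ be as in Theorem~\ref{thm:A}(ii).
Grouping the factors, we can write $\PP=X\times X'$, where $X$ and $X'$ are products of projective spaces of dimension at least two.
Write $\OO_X(j):=\OO_X(j,\dots,j)$ and $B:=\bigoplus_j\HH^0(X,\OO_X(j))$. Define $B'$ from $X'$ in the same way, and let $T:=B\otimes_\kk B'$, with its bigrading.
By the K\"unneth formula,
\begin{equation}\label{eq:H1}
\HH^1(X,\OO_X(j))=\HH^1(X',\OO_{X'}(j))=0\qquad\text{for all }j\in\ZZ.
\end{equation}

Let $\mu\subset\NN^2$ be the Young diagram of a partition of $b\ge1$.
List the minimal elements of $\NN^2\setminus\mu$, for the componentwise order, as $(d_0,e_0),\dots,(d_k,e_k)$, with $0=d_0<\dots<d_k$ and $e_0>\dots>e_k=0$.
For nonzero forms $f_i\in B_{d_i-d_{i-1}}$ and $g_i\in B'_{e_{i-1}-e_i}$, $1\le i\le k$, put
$$
F_i:=f_1\cdots f_i,\qquad G_i:=g_{i+1}\cdots g_k,\qquad I:=(F_0G_0,\dots,F_kG_k)\subset T .
$$

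\begin{proposition}\label{prop:partition}
For fixed $\mu$, the subschemes $Y=V(I)\subset\PP$ have a common multigraded Hilbert polynomial $p_\mu$, and they form a component of $\Hilb_{p_\mu}(\PP)$.
Different partitions give different components.
\end{proposition}

\begin{proof}
We have $I=\sum_iF_iB\otimes G_iB'$, where the subspaces $F_iB$ decrease and the subspaces $G_iB'$ increase.
Using bases adapted to these two flags, we see that the ideals $I+(F_i)$ filter $T/I$ with factors
\begin{equation}\label{eq:rect}
(B/f_iB)(-d_{i-1})\otimes_\kk(B'/G_{i-1}B'),\qquad 1\le i\le k.
\end{equation}
In the same way, $(F_0G_0,\dots,F_{i-1}G_{i-1})\cap(F_iG_i)=(F_iG_{i-1})$.
Hence the relations $f_i\cdot F_{i-1}G_{i-1}=g_i\cdot F_iG_i$ give a free resolution
\begin{equation}\label{eq:HB}
0\longrightarrow\bigoplus_{i=1}^kT(-d_i,-e_{i-1})\longrightarrow\bigoplus_{j=0}^kT(-d_j,-e_j)\longrightarrow I\longrightarrow0 .
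\end{equation}

Let $\theta(z)$ and $\theta'(z')$ be the multigraded Hilbert polynomials of divisors in $|\OO_X(1)|$ and $|\OO_{X'}(1)|$.
With $\mathbf 1=(1,\dots,1)$, the factors \eqref{eq:rect} show that $Y$ has Hilbert polynomial
\begin{equation}\label{eq:pmu}
p_\mu(z,z')=\sum_{(r,s)\in\mu}\theta(z-r\mathbf 1)\,\theta'(z'-s\mathbf 1).
\end{equation}
We obtain a morphism $\phi\colon\Pi\to\Hilb_{p_\mu}(\PP)$, where $\Pi$ is the product of the projective spaces that parametrize the $f_i$ and the $g_i$.
Its image is closed and connected.

By \eqref{eq:H1}, each module \eqref{eq:rect} equals the $\ZZ^2$-graded module of twisted global sections of its sheaf.
This property passes to extensions, so it holds for $T/I$.
Hence $I$ is the module of twisted global sections of $\II_Y$, and
$$
\Hom(\II_Y,\OO_Y)=\Hom_T(I,T/I)_{(0,0)} .
$$
Each first-order deformation of $Y$ therefore comes from a bigraded ideal $\widetilde I\subset T[\varepsilon]$, $\varepsilon^2=0$, whose quotient is flat over $\kk[\varepsilon]$.
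By flatness, \eqref{eq:HB} lifts to a bigraded resolution of $\widetilde I$.

The entry $(j,i)$ of the lifted matrix has bidegree $(d_i-d_j,\,e_{i-1}-e_j)$, so it vanishes unless $j\in\{i-1,i\}$.
For these two values of $j$, the entries are, up to sign, lifts $\widetilde f_i\in B[\varepsilon]$ and $\widetilde g_i\in B'[\varepsilon]$ of $f_i$ and $g_i$.
By the Hilbert--Burch theorem \cite[Theorem~1.4.17]{BH}, the generators of $\widetilde I$ are, up to sign and a common factor, the maximal minors $\widetilde f_1\cdots\widetilde f_i\,\widetilde g_{i+1}\cdots\widetilde g_k$.
The factor has bidegree $(0,0)$ and is nonzero modulo $\varepsilon$, so it is a unit.
Thus $\phi$ is surjective on tangent spaces at every closed point.
As $\Pi$ is smooth, the morphism $\phi$ is smooth. Its image is therefore open, and hence a component.

Finally, $Y$ determines $I$, and $\mu=\{(d,e)\in\NN^2\mid I_{(d,e)}=0\}$.
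\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
We have $\deg\theta<\dim X$ and $\deg\theta'<\dim X'$.
By \eqref{eq:pmu}, the polynomial $p_\mu$ depends only on the moments
$$
\sum_{(r,s)\in\mu}r^us^v,\qquad 0\le u<\dim X,\quad 0\le v<\dim X'.
$$
For a partition of $b$, such a moment is an integer between $0$ and $b^{u+v+1}$.
So the partitions of $b$ give only $b^{O(1)}$ different polynomials $p_\mu$.
By the Hardy--Ramanujan formula, $b$ has $\exp\bigl((\pi\sqrt{2/3}+o(1))\sqrt b\bigr)$ partitions.
By Proposition~\ref{prop:partition} and the pigeonhole principle, there is a partition $\mu$ of $b$ for which $\Hilb_{p_\mu}(\PP)$ has at least
$$
\exp\Bigl(\bigl(\pi\sqrt{2/3}-o(1)\bigr)\sqrt b\Bigr)
$$
components.
\end{proof}

\begin{corollary}
The Haiman--Sturmfels multigraded Hilbert schemes of the standard bigraded ring $\kk[x_0,x_1,x_2,y_0,y_1,y_2]$ can have arbitrarily many connected components.
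\end{corollary}

\begin{proof}
As observed in \cite{CR}, the construction in \cite[Theorem~6.2]{MS} realizes each $\Hilb_p(\PP)$ as a Haiman--Sturmfels Hilbert scheme of the Cox ring of $\PP$.
Apply Theorem~\ref{thm:A}(ii) to $\PP^2\times\PP^2$.
\end{proof}

\end{document}
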